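\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsopn}

\title{The optimal filtered Poincar\'e lemma in higher level \\ (with applications to Frobenius descent)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Fil}{\mathop{\rm Fil}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\DR}{\mathop{\rm DR}\nolimits}
\newcommand{\cris}{{\rm cris}}
\newcommand{\Proof}{\par\bigskip{\bf Proof : }}
\def \Z {\mathbf Z}
\def \F {\mathbf F}
\def \cO {\mathcal O}
\def \cD {\mathcal D}
\def \cE {\mathcal E}
\def \cI {\mathcal I}
\def \cL {\mathcal L}
\def \cN {\mathcal N}
\def \cP {\mathcal P}
\def \cT {\mathcal T}
\def \cV {\mathcal V}

\begin{document}

\maketitle

\begin{abstract}
We find the smallest de Rham complexes for which the filtered Poincar\'e lemma of level $m\geq 1$ holds on a smooth scheme of relative dimension $n$. The optimal ranks are the coefficients of $(1+z)^n/(1-z)^{mn}$. They are attained locally, and up to a constant factor on every quasi-projective scheme. The optimal length of the Hodge filtration is attained by a canonical complex. No bounded complex will do, but one of length $n$ works up to a shift of the filtration by $n(p^m-1)$, and this shift is sharp. In characteristic $p$ we deduce a filtered Frobenius descent with optimal constants, and we answer in the negative two questions of Le Stum and Quir\'os on abelian schemes.
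\end{abstract}

\tableofcontents

\section*{Introduction}

Crystalline cohomology of level $m$ carries a Hodge filtration, defined by Berthelot's partial divided powers. Frobenius descent reduces the cohomology itself to level $0$, but it does not do so for the filtration, which detects supersingular elliptic curves, for instance. Our purpose is to find out exactly how large a de Rham complex has to be in order to compute this filtration, and how far the filtration can be from the classical one.

\bigskip

Le Stum and Quir\'os extended the transversal crystals of Ogus \cite{Og} to higher level in \cite{LSQ97}, and introduced the jet complex $\Omega^\bullet_{X/Sm}$ in \cite{LSQ01}. The main theorem of \cite{LSQ} (theorem 3.9) is a filtered isomorphism $Ru_*E\simeq E_X\otimes\Omega^\bullet_{X/Sm}$ for a transversal $m$-crystal $E$ on a smooth scheme. The jet complex is very large: already for curves it grows exponentially as soon as $p^m\geq4$. Moreover, Miyatani found a gap in the proof of its local freeness, which affects non-flat coefficients (\cite{Mi}, 0.2). He constructed a local complex of length $n=\dim X/S$, which resolves $p^{mn}$ copies of the structural sheaf. Both complexes have $q$-analogues, due to Li \cite{Li}. As far as we know, the filtered theorem has not been sharpened.

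\bigskip

After some preliminaries in section 1, we write down in section 2 an explicit complex $K^\bullet$ whose ranks $b_r$ satisfy
$$
\sum_r b_rz^r=\frac{(1+z)^n}{(1-z)^{mn}} .
$$
They do not depend on $p$. For example, $b_1=n(m+1)$, whereas $\Omega^1_{X/Sm}$ has rank $\binom{n+p^m}{n}-1$.

Section 3 contains the main results, which hold over any base on which $p$ is locally nilpotent and require no flatness of the coefficients. We prove the filtered Poincar\'e lemma for the de Rham complex of an arbitrary filtered resolution of $\cO_X$ by induced $\cD^{(m)}$-modules (theorem \ref{main}). Locally, $K^\bullet$ is one of these complexes and is a direct summand of all the others (theorem \ref{minimal}). There is a canonical global one whose Hodge filtration has the least possible length in every degree $r$, namely $rp^m/2+O(1)$, where the bound in \cite{LSQ} is $rp^m$ (theorem \ref{canonical}). On a quasi-projective scheme there is a global one with the least possible growth $O(r^{mn-1})$ (theorem \ref{growth}), although the exact ranks $b_r$ cannot in general be reached, even on $\mathbf P^1$. A bounded complex never satisfies the filtered Poincar\'e lemma, and $n(p^m-1)$ is the exact shift of the filtration that kills the cohomology above degree $n$ (theorem \ref{shift}). We do not know whether a complex can be both canonical and of optimal growth.

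In section 4 we work in characteristic $p$ and compare with the usual de Rham complex of the $m$-th Frobenius twist. The optimal shift is then $p^m-p^{m-1}$, in any dimension (theorem \ref{descent}). We also obtain the optimal bound for the Hodge filtration of level $m$ in terms of the classical one, in every cohomological degree (theorem \ref{global}). Section 5 treats two statements that were hoped for in \cite{LSQ}. The Hodge sequence of level $m$ of an abelian scheme is short exact only in the ordinary case, and Dieudonn\'e crystals of level $m$, with their natural filtration, need not be transversal.

\bigskip

The complex $K^\bullet$ comes from applying Tate's resolution \cite{Ta} to Huyghe's symmetric algebra of level $m$ \cite{Hu}. Modulo $p$, its shape is familiar from the cohomology of Frobenius kernels \cite{CPSK}. The double complex argument of section 3 is classical in level $0$, and the canonical complex is modelled on Spencer's compatibility complexes. The upper bound in theorem \ref{shift} combines Miyatani's complex with a projector that is standard in Cartier and Frobenius descent (\cite{Ka}, \cite{B00}). Unfiltered Frobenius descent is due to Berthelot; see \cite{B00}, \cite{LSQ01} and \cite{Mi}.

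\section*{Conventions}

We fix a prime $p$ and an integer $m\geq1$, and put $q=p^m$ and $\Lambda=\Z_{(p)}$. The base $(S,\mathfrak a,\mathfrak b)$ is an $m$-PD-scheme with $p$ locally nilpotent and $p\in\mathfrak a$. The scheme $X$ is non-empty and smooth over $S$, of pure relative dimension $n\geq1$. We write $\cO_{X/S}$ and $\cI_{X/S}$ for the structural sheaf and ideal of the crystalline topos of level $m$, and $u$ for its projection to $X_{Zar}$. A \emph{chart} is an affine open subset of $X$ with \'etale coordinates $t_1,\ldots,t_n$. Filtered quasi-isomorphisms are required to be quasi-isomorphisms on every step of the filtration. References to \cite{LSQ} follow the arXiv version.

\section{Generalities about filtered crystals}

\subsection{Notations}
Let $P(s)$ be the $m$-PD-envelope of $X$ in $X^{s+1}$, with structural sheaf $\cP(s)$ and $m$-PD-filtration $\cI(s)^{\{k\}}$. Let $\cD=\cD^{(m)}_{X/S}$, and let $W_w\cD$ be the sheaf of operators of order at most $w$. We use two graded $\Lambda$-algebras
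$$
\Gamma=\bigoplus_J\Lambda\sigma^{\{J\}}\subset\mathbf Q[\sigma_1,\ldots,\sigma_n],\qquad
A=\bigoplus_J\Lambda\partial^{\langle J\rangle}\subset\mathbf Q[\partial_1,\ldots,\partial_n],
$$
where $\sigma^{\{J\}}=\sigma^J/\lfloor J/q\rfloor!$ and $\partial^{\langle J\rangle}=\lfloor J/q\rfloor!\,\partial^J/J!$ have \emph{weight} $|J|$. The algebra $A$ acts on $\Gamma$ by differentiation, and the pairing $(a,\gamma)\mapsto(a\gamma)(0)$ identifies $\Gamma$ with the graded dual of $A$.

On a chart, there is a ring homomorphism $A\to\cD$, and we have
$$
\cD=\cO_X\otimes_\Lambda A,\qquad \cP(s)=\cO_X\otimes_\Lambda\Gamma^{\otimes s}.
$$
In the second formula, $\cO_X$ comes from any chosen factor of $X^{s+1}$, and the variables are the differences between the coordinates of the other factors and those of the chosen one. Both filtrations are given by the weights (\cite{B96}, 1.5.3 and section 2.2; \cite{LSQ}, 2.5).

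\subsection{Definition}\label{fc}
A \emph{filtered crystal} is an $m$-crystal $E$ with an exhaustive decreasing filtration by submodules such that, for each morphism of thickenings $g:T'\to T$,
$$
\Fil^kE_{T'}=\sum_{i\geq0}\cI_{T'}^{\{i\}}\,{\rm im}(g^*\Fil^{k-i}E_T\to E_{T'}).
$$

\bigskip

The transversal $m$-crystals of \cite{LSQ97}, section 4, satisfy this condition, and it is all we shall use about them. The basic example is $\cO_{X/S}$ with the filtration $\cI_{X/S}^{\{k\}}$.

If $E$ is a filtered crystal, then $E_X$ is a quasi-nilpotent $\cD$-module which is \emph{Griffiths transversal}, meaning that $W_w\cD\cdot\Fil^k\subset\Fil^{k-w}$. Conversely, such a module defines a transversal crystal. One applies the above formula to a local retraction $T\to X$. The result is independent of the retraction by Taylor's formula, and it is transversal because the retraction splits $E_T$ as $E_X\oplus\cI_TE_T$.

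\subsection{Lemma}\label{cech}
\emph{For any abelian sheaf $G$ on the crystalline site, $Ru_*G$ is functorially represented by the \v Cech--Alexander complex $G_{P(\bullet)}$.}

\Proof The argument is the same as in level $0$ (\cite{BO}, section 5). By smoothness, $X$ covers the final object of the topos, and its $(s+1)$-st power is $P(s)$. If $j_s$ denotes localization at $P(s)$, then $G\to j_{\bullet*}j_\bullet^{-1}G$ is therefore a resolution. The functors $j_{s*}$ and $u_*j_{s*}$ are given by evaluation on the thickenings $T\times P(s)$ and $P(s)$. These have the same underlying spaces as $T$ and $X$, so both functors are exact. Hence $j_{s*}j_s^{-1}G$ is $u_*$-acyclic, with direct image $G_{P(s)}$.

\subsection{Definition}
Let $\cV$ be a vector bundle with a finite increasing filtration $W$ such that $W_{-1}=0$ and the graded pieces are vector bundles. We call $\cD\otimes_{\cO_X}\cV$, with the tensor product filtration, an \emph{induced module}. Its \emph{weights} are the $w$ such that $\gr_w\cV\neq0$. Filter $\cO_X$ by $W_{-1}=0$ and $W_0=\cO_X$. A \emph{Spencer resolution} is a complex of filtered $\cD$-modules
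$$
\cdots\to\cL_1\to\cL_0\to\cO_X\to0,
$$
exact on every $W_w$, in which each $\cL_r=\cD\otimes\cV_r$ is induced. The associated \emph{de Rham complex} of a Griffiths transversal module $\cE$ is
$$
\DR_\cL(\cE)=\mathcal Hom_\cD(\cL_\bullet,\cE)=\cE\otimes_{\cO_X}\cV_\bullet^\vee ,
$$
where $\Fil^k$ consists of the maps that send $W_w$ into $\Fil^{k-w}\cE$ for all $w$.

\bigskip

On a chart, the filtration of $\cV$ splits and its pieces are projective. Thus induced modules are projective with respect to strict surjections of filtered $\cD$-modules with quasi-coherent steps. The usual comparison theorem for resolutions and Schanuel's lemma follow. In particular, any two Spencer resolutions on a chart are filtered homotopy equivalent.

\section{The formal minimal Poincar\'e lemma}

The starting point is that $A$ is a complete intersection. For $1\leq i\leq n$ and $0\leq j\leq m$, put
$$
y_{ij}=\partial_i^{p^j}/p^{(p^j-1)/(p-1)} .
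$$
This is a unit multiple of $\partial_i^{[p^j]}=\partial_i^{p^j}/p^j!$.

\subsection{Lemma}\label{ci}
\emph{The algebra $A$ is the quotient of the polynomial ring $\Lambda[y_{ij}]$ by the regular sequence $y_{i,j-1}^p-py_{ij}$ $(1\leq i\leq n,\ 1\leq j\leq m)$. It is free over $\Lambda[y_{1m},\ldots,y_{nm}]$ on the $\partial^J/J!$ with all $J_i<q$.}

\Proof The relations clearly hold in $A$. Starting from $\Lambda[y_{1m},\ldots,y_{nm}]$, adjoin the other variables by decreasing $j$. Each of them is subject to one monic equation of degree $p$. So the sequence is regular, and the quotient has as a basis the monomials $\prod y_{ij}^{a_{ij}}$ with $a_{ij}<p$ for $j<m$. If $N=\sum_{j\leq m}a_jp^j$ with $a_j<p$ for $j<m$, then
$$
v_p(N!/a_m!)=\sum_{s=1}^m\lfloor N/p^s\rfloor=\sum_ja_j\frac{p^j-1}{p-1}.
$$
Hence these monomials are, up to units, the $\partial^{\langle J\rangle}$.

\subsection{Definition}
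Let $K^\bullet$ be the tensor product of the exterior $\Lambda$-algebra on symbols $\xi_{ij}$ $(0\leq j\leq m)$ of degree $1$ and the polynomial algebra on symbols $\eta_{ij}$ $(1\leq j\leq m)$ of degree $2$, where $1\leq i\leq n$. Both $\xi_{ij}$ and $\eta_{ij}$ have weight $p^j$. Let $\iota_{ij}$ be the contraction $\partial/\partial\xi_{ij}$. The \emph{minimal de Rham complex} of an $A$-module $M$ is $K(M)=M\otimes_\Lambda K^\bullet$, with differential
$$
d=\sum_{i}\sum_{j=0}^m y_{ij}\otimes\xi_{ij}
+\sum_{i}\sum_{j=1}^m\left(y_{i,j-1}^{p-1}\otimes\eta_{ij}\iota_{i,j-1}-p\otimes\eta_{ij}\iota_{ij}\right).
$$
If $M$ is Griffiths transversal, we put $\Fil^kK(M)=\bigoplus_w\Fil^{k-w}M\otimes K^\bullet_w$, where $K^\bullet_w$ is the part of weight $w$.

\subsection{Proposition}\label{formal}
\emph{There is a graded free resolution $\Theta_\bullet$ of the $A$-module $\Lambda$ such that $K(M)=\Hom_A(\Theta_\bullet,M)$. Moreover,
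\begin{enumerate}
\item on a chart, $\cT_\bullet=\cD\otimes_A\Theta_\bullet$ is a Spencer resolution and $\DR_\cT=K$;
\item the map $\Lambda\to K(\Gamma)$ is a homotopy equivalence of complexes of $\Lambda$-modules graded by total weight.
\end{enumerate}}

\Proof Theorem 4 of \cite{Ta} says the following. Let $(y_\alpha)$ and $(a_\beta)$ be regular sequences in a noetherian ring $Q$, with $a_\beta=\sum c_{\beta\alpha}y_\alpha$. Adjoin to $Q/(a)$ exterior variables $e_\alpha$ of degree $1$ and divided power variables $f_\beta$ of degree $2$, with $de_\alpha=y_\alpha$ and $df_\beta=\sum c_{\beta\alpha}e_\alpha$. Then one gets a resolution of $Q/(y)$. By lemma \ref{ci}, this yields $\Theta_\bullet$, with
$$
de_{ij}=y_{ij},\qquad df_{ij}=y_{i,j-1}^{p-1}e_{i,j-1}-pe_{ij}.
$$
It is graded if $e_{ij}$ and $f_{ij}$ have weight $p^j$. Transposing in the monomial bases gives the differential of $K(M)$.

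Since $\Theta_\bullet$ is $\Lambda$-free, $\Theta_\bullet\to\Lambda$ is a graded $\Lambda$-linear homotopy equivalence. Tensoring with $\cO_X$ gives the first assertion, and taking the graded $\Lambda$-dual gives the second.

\subsection{Remarks}\label{numbers}
Let $b_{r,w}=\rk K^r_w$ and $b_r=\rk K^r$. Then
$$
\sum b_{r,w}z^rv^w=\left(\frac{\prod_{j=0}^m(1+zv^{p^j})}{\prod_{j=1}^m(1-z^2v^{p^j})}\right)^n,
\qquad b_r\sim\frac{2^n\,r^{mn-1}}{(mn-1)!}.
$$
Put
$$
\mu(2s)=sq,\qquad\mu(2s+1)=sq+q/p.
$$
This is the largest weight of a monomial of the given degree that involves no $\xi_{im}$. As $0\leq\mu(s+1)-\mu(s)\leq q$, the largest weight in $K^r$ is
$$
\lambda(r)=\left\{\begin{array}{ll}rq&\mbox{if }r\leq n,\\ nq+\mu(r-n)&\mbox{if }r\geq n.\end{array}\right.
$$

For comparison, the fibres of the jet complex of a curve are the homogeneous parts of a quadratic algebra with $q$ generators and $q$ relations (\cite{Mi}, 0.2). Their dimensions satisfy the Golod--Shafarevich inequality $h_r\geq qh_{r-1}-qh_{r-2}$, so that $h_r\geq(q/2)^r$ if $q\geq4$.

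\subsection{Notations}\label{modp}
Modulo $p$, we have $A/p=B[y_{1m},\ldots,y_{nm}]$ with
$$
B=\F_p[y_{ij}:j<m]/(y_{ij}^p).
$$
The algebra $B$ is self-injective, and its socle has weight $n(q-1)$. For a $B$-module $M$, define $K'(M)$ like $K(M)$, but omitting the $\xi_{im}$. By Tate's theorem again, $K'(M)=\Hom_B(\Theta'_\bullet,M)$ for a graded free resolution $\Theta'_\bullet$ of $\F_p$ with $\Theta'_0=B$. If $M$ is an $A/p$-module, setting $\xi_{im}=0$ gives a morphism of complexes $K(M)\to K'(M)$.

\section{The optimal filtered Poincar\'e lemma}

\subsection{Theorem}\label{main}
\emph{If $\cL_\bullet$ is any Spencer resolution and $E$ any filtered crystal, there is a canonical isomorphism in the filtered derived category
$$
Ru_*E\simeq\DR_\cL(E_X).
$$
In particular, on a chart, $Ru_*E\simeq E_X\otimes_\Lambda K^\bullet$.}

\Proof Number the factors of $X^{s+2}$ from $0$ to $s+1$, and let $\cE^s=E_{P(s+1)}$, viewed as an $\cO_X$-module through the factor $0$. This is the value on $X$ of the crystal $j_{s*}j_s^{-1}E$, which is the linearization of $E_{P(s)}$ (\cite{Mi}, section 1.4). So $E_X\to\cE^\bullet$ is a complex of $\cD$-modules. The sections pulled back from $E_{P(s)}$ by forgetting the factor $0$ are horizontal.

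On a chart, let $\sigma$ be the difference between the coordinates of the factors $0$ and $1$. By definition \ref{fc},
$$
\cE^s=\Gamma\otimes_\Lambda E_{P(s)}
$$
with the tensor product filtration, and $A$ acts through $\Gamma$. In particular, $\cE^s$ is Griffiths transversal. We obtain on $X$ morphisms of filtered complexes
\begin{equation}\label{zigzag}
\DR_\cL(E_X)\longrightarrow{\rm Tot}\,\DR_\cL(\cE^\bullet)\longleftarrow E_{P(\bullet)} .
\end{equation}

The augmented complex $E_X\to\cE^\bullet$ is contracted by pulling back along
$$
(x_0,x_1,\ldots,x_s)\mapsto(x_0,x_0,x_1,\ldots,x_s).
$$
This homotopy is filtered and $\cO_X$-linear, so it can be tensored with each $\cV_r^\vee$. The double complex lies in the first quadrant, hence the left arrow is a filtered quasi-isomorphism.

For the right arrow, it suffices to show that each $E_{P(s)}\to\DR_\cL(\cE^s)$ is a filtered quasi-isomorphism. We may work on a chart and replace $\cL_\bullet$ with the homotopy equivalent $\cT_\bullet$. The map becomes $E_{P(s)}\to K(\Gamma)\otimes_\Lambda E_{P(s)}$, which is a filtered homotopy equivalence by proposition \ref{formal}. We conclude by applying lemma \ref{cech} to the sheaves $\Fil^kE$.

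\subsection{Theorem}\label{minimal}
\emph{On a chart, every Spencer resolution $\cL_\bullet=\cD\otimes\cV_\bullet$ is the direct sum of $\cT_\bullet$ and a filtered contractible complex. In particular, $\rk\gr_w\cV_r\geq b_{r,w}$, so that $\rk\cV_r\geq b_r$ and $\cL_r$ has $\lambda(r)$ among its weights.}

\Proof Choose filtered homotopy inverses $f:\cT_\bullet\to\cL_\bullet$ and $g:\cL_\bullet\to\cT_\bullet$. The additive functor $\cL\mapsto\overline\cL=\cO_X\otimes_{\gr\cD}\gr\cL$ sends $\cD\otimes\cV$ to $\gr\cV$. The differential of $\overline\cT_\bullet$ is divisible by $p$. Therefore $\overline{gf}$ is congruent to the identity modulo $p$, and it is invertible because $p$ is nilpotent.

In a basis ordered by weight, $gf$ is block triangular, and its diagonal blocks are the matrices of functions given by $\overline{gf}$. So $gf$ is a filtered automorphism and $\cL_\bullet=f(\cT_\bullet)\oplus\ker g$. A homotopy between $fg$ and the identity, projected to $\ker g$, contracts $\ker g$. Finally, $\overline\cT_r$ is a graded direct summand of $\gr\cV_r$.

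\bigskip

The numbers $b_{r,w}$ also have an intrinsic meaning.

\subsection{Proposition}\label{unbounded}
\emph{If $S$ has characteristic $p$, then $R^ru_*\gr^w\cO_{X/S}$ is a vector bundle of rank $b_{r,w}$. For any $S$, we have $R^{2s}u_*\gr^{sp}\cO_{X/S}\neq0$ for all $s\geq1$. Hence $Ru_*\cO_{X/S}$ is not isomorphic to any bounded filtered complex.}

\Proof By theorem \ref{main}, $Ru_*\gr^w\cO_{X/S}$ is locally $\cO_X\otimes K_w^\bullet$ with differential $-p\sum\eta_{ij}\iota_{ij}$. This proves the first assertion. For $w=sp$, the monomials $\xi_{11}\eta_{11}^{s-1}$ and $\eta_{11}^s$ span a direct summand whose cohomology in degree $2s$ is $\cO_X/p\neq0$.

\bigskip

We now turn to global complexes, and first optimize the weights.

\subsection{Theorem}\label{canonical}
\emph{Starting from $\cN_0=\cO_X$, define inductively
$$
\cV_r=W_{\lambda(r)}\cN_r,\qquad\cL_r=\cD\otimes_{\cO_X}\cV_r,\qquad\cN_{r+1}=\ker(\cL_r\to\cN_r),
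$$
where subsheaves have the induced filtration. Then $\cL_\bullet$ is a Spencer resolution, compatible with base change and \'etale localization. Thus $Ru_*E\simeq E_X\otimes\cV_\bullet^\vee$ for canonical vector bundles $\cV_r^\vee$ such that $\Fil^k\cV_r^\vee=0$ for $k>\lambda(r)$. This bound is optimal for every $r$.}

\Proof We work on a chart. Let $\mathcal Z_r$ be the cokernel of $\cT_{r+1}\to\cT_r$. It comes from a graded $\Lambda$-module that is finite free in each weight, and the sequence $0\to\mathcal Z_{r+1}\to\cT_r\to\mathcal Z_r\to0$ is strictly exact. We show by induction that there is a filtered isomorphism
$$
\cN_r\oplus\mathcal Q\simeq\mathcal Z_r\oplus\mathcal Q'
$$
with $\mathcal Q$ and $\mathcal Q'$ induced of weights at most $\lambda(r)$. This is clear for $r=0$.

Assume it for $r$. Then the $\gr_w\cN_r$ are vector bundles, so $\cL_r$ is induced. Moreover, $\cN_r$ is a strict quotient of $\cT_r\oplus\mathcal Q'$, whose weights are at most $\lambda(r)$. This quotient map factors through $\cL_r$, so $\cL_r\to\cN_r$ is a strict surjection. Schanuel's lemma gives
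$$
\cN_{r+1}\oplus\cT_r\oplus\mathcal Q'\simeq\mathcal Z_{r+1}\oplus\cL_r\oplus\mathcal Q,
$$
and this completes the induction because $\lambda$ is increasing.

The sequences $0\to W_w\cN_{r+1}\to W_w\cL_r\to W_w\cN_r\to0$ are thus exact sequences of vector bundles. This gives both the exactness of $\cL_\bullet$ and the compatibilities. The last assertions follow from theorems \ref{main} and \ref{minimal}.

\bigskip

Note that $\cV_1^\vee=\Omega^1_{X/Sm}$, so this complex begins like the jet complex. Next we optimize the ranks.

\subsection{Theorem}\label{growth}
\emph{If $X$ has an ample line bundle, there is a Spencer resolution on $X$ with $\rk\cV_r=O(r^{mn-1})$. The exponent is optimal.}

\Proof Optimality follows from theorem \ref{minimal}. Choose an ample $\cO(1)$ and sections $s_1,\ldots,s_e$ whose non-vanishing loci are charts covering $X$. Let $\kappa_N$ be the Koszul resolution of $\cO_X$ defined by the $s_i^N$, with terms $\bigwedge^{j+1}(\cO(-N)^{e})$ in homological degrees $0\leq j<e$. For quasi-coherent $\mathcal F$, the complex $\varinjlim_N\Hom(\kappa_N,\mathcal F)$ is the \v Cech complex of the covering. Consequently:

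\medskip
$(*)$ If $M$ and $Q$ are bounded complexes of vector bundles, any morphism $M\to Q$ in the derived category is represented by a morphism of complexes $M\otimes\kappa_N\to Q$ for some $N$.
\medskip

\emph{Step 1.} For $w\geq1$, we find a small representative of the weight $w$ part $\mathcal B_w$ of $\cO_X\otimes^L_{\gr\cD}\cO_X$.

The group $GL_n$ acts on $\Gamma$ and on $A$, and a change of coordinates acts on $\gr\cD$ through its Jacobian matrix. So $\mathcal B_w$ is the twist, by the frame bundle of $X$, of the weight $w$ part $\beta_\bullet$ of the normalized bar complex of $A$. This is a complex of finite $\Lambda$-free representations, in degrees $1$ to $w$. Let $Z_r\subset\beta_r$ be the cycles. The canonical truncations filter $\beta_\bullet$, with quotients $[\beta_{r+1}/Z_{r+1}\to Z_r]$. Since $\Lambda$ is a discrete valuation ring, such a quotient is a $\Lambda$-free resolution of ${\rm Tor}^A_r(\Lambda,\Lambda)_w$. By proposition \ref{formal}, this module is generated by $b=b_{r,w}$ elements.

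The corresponding quotient $[\mathcal U_1\to\mathcal U_0]$ of $\mathcal B_w$ therefore satisfies $\rk\mathcal U_1\leq\rk\mathcal U_0$, and its cokernel is generated by $b$ sections on each of our charts. Clearing denominators, we find a map $\mathcal U_0'=\cO(-N)^{eb}\to\mathcal U_0$ which is surjective onto this cokernel. Then $\mathcal U_1'=\mathcal U_1\times_{\mathcal U_0}\mathcal U_0'$ is a vector bundle of rank at most $eb$, and $[\mathcal U'_1\to\mathcal U'_0]$ is quasi-isomorphic to $[\mathcal U_1\to\mathcal U_0]$.

We rebuild $\mathcal B_w$ from these pieces by successive cones, applying $(*)$ each time to the connecting morphism whose source is the new piece. In this process each piece is tensored with just one $\kappa_N$.

\emph{Step 2.} We construct bounded complexes of induced modules $\cL^{(0)}\subset\cL^{(1)}\subset\cdots$, augmented to $\cO_X$, such that $\cL^{(w)}$ has weights at most $w$ and the cone $C^{(w)}$ of $\cL^{(w)}\to\cO_X$ is acyclic on $W_v$ for all $v\leq w$. Start with $\cL^{(0)}=\cD$.

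Given $C=C^{(w-1)}$, we have
$$
W_wC\simeq\gr_wC\simeq(\cO_X\otimes^L_{\gr\cD}\gr C)_w\simeq\mathcal B_w .
$$
The first two isomorphisms hold because $\gr C$ is acyclic in weights less than $w$, and the third because $\cL^{(w-1)}$ has weights less than $w$. By step 1 and one more application of $(*)$, we get an actual quasi-isomorphism of complexes $M_w\to W_wC$, with $M_w$ in degrees $\geq1$. Give $M_w$ the pure weight $w$, and let $\cL^{(w)}$ be the cone of the resulting map $\cD\otimes M_w[-1]\to\cL^{(w-1)}$. Nothing changes on $W_v$ for $v<w$, and $W_wC^{(w)}$ is the cone of $M_w\to W_wC$, which is acyclic.

In the union of the $\cL^{(w)}$, the piece indexed by $(r,w)$ contributes generators of total rank at most $2e4^eb_{r,w}$, in degrees $r$ to $r+2e-1$. So this union is a Spencer resolution, and
$$
\rk\cV_r\leq2e4^e\sum_{r-2e<s\leq r}b_s=O(r^{mn-1}).
$$

\subsection{Proposition}
\emph{If $q>2$, no Spencer resolution on $\mathbf P^1_{\F_p}$ has $\rk\cV_0=b_0$ and $\rk\cV_1=b_1$.}

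\Proof Otherwise, theorem \ref{minimal} shows that $\cL_0=\cD$ and that the weights of $\cV_1$ are $1,p,\ldots,q$, each with multiplicity one. Since $q/p\leq q-2$, the differential induces a map $\gr_q\cV_1\to W_q\cD/W_{q-2}\cD$. It is surjective onto $\gr_q\cD$, because the resolution is exact on $\gr_q$ and the decomposable elements of weight $q$ vanish in $A/p$. So it splits the projection onto $\gr_q\cD$.

Dually, if $I=\cO(-1,-1)$ is the ideal of the diagonal, the sequence
$$
0\to I^q/I^{q+1}\to I^{q-1}/I^{q+1}\to I^{q-1}/I^q\to0
$$
splits. This is a twist of the Atiyah sequence of $\cO(1-q)$. But $\cO(1-q)$ has no connection, since its degree is prime to $p$.

\bigskip

Proposition \ref{unbounded} rules out bounded complexes. The next theorem measures exactly by how much they fail.

\subsection{Theorem}\label{shift}
\emph{Assume that $X$ is a chart and let $c=n(q-1)$.
\begin{enumerate}
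\item For every filtered crystal $E$ and every $k$, the map $Ru_*\Fil^{k+c}E\to Ru_*\Fil^kE$ factors through a complex concentrated in degrees $0$ to $n$. In particular, it is zero on cohomology in degrees $r>n$.
\item For every $r\geq1$, there are a transversal crystal $E$ and an integer $k$ such that $R^ru_*\Fil^{k+c-1}E\to R^ru_*\Fil^kE$ is not zero.
\end{enumerate}}

\Proof Let $\bar A=A/(y_{1m},\ldots,y_{nm})$ and $\mathcal M=\cD\otimes_A\bar A$. By lemma \ref{ci}, the Koszul complex of the $y_{im}$ gives a filtered resolution $\mathcal K_\bullet$ of $\mathcal M$ by induced modules, of length $n$. Consider
$$
\pi=\sum_{J_1,\ldots,J_n<q}(-t)^J\otimes\partial^J/J!\ \in W_c\mathcal M .
$$
We claim that $\pi$ is killed by all the elements of $A$ of positive weight. It is enough to check this in the universal module $\Lambda[t]\otimes\bar A$. That module is torsion free, so we need only compute $\partial_i\pi$. The sum telescopes, and the remaining terms are multiples of $\partial_i^q/(q-1)!$, which is zero in $\bar A$.

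We therefore have $\cD$-linear maps $\cO_X\to\mathcal M\to\cO_X$, given by $1\mapsto\pi$ and $1\otimes1\mapsto1$, whose composite is the identity. The first raises $W$ by at most $c$ and the second preserves it. Lift them to maps $\cT_\bullet\to\mathcal K_\bullet\to\cT_\bullet$ with the same properties. The composite is homotopic to the identity by a homotopy that raises $W$ by at most $c$. Hence the inclusion $\Fil^{k+c}K(E_X)\subset\Fil^kK(E_X)$ factors up to homotopy through $\Fil^{k+c}\mathcal Hom_\cD(\mathcal K_\bullet,E_X)$. This proves the first assertion.

\bigskip

For the second, we use the notations of \ref{modp}. Truncate $\Theta'_\bullet$ to get an exact sequence of graded $B$-modules
$$
0\to N\to\Theta'_{r-1}\to\cdots\to\Theta'_0\to\F_p\to0 .
$$
View them as $A$-modules killed by the $y_{im}$, and apply $\cD\otimes_A-$, which is $(\cO_X/p)\otimes_{\F_p}-$ on these modules. With $\Fil^k=W_{-k}$, we get a strictly exact sequence of Griffiths transversal modules
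$$
0\to\cN\to\mathcal F_{r-1}\to\cdots\to\mathcal F_0\to\cO_X/p\to0 .
$$
They are quasi-nilpotent, since they are killed by $p$ and by the $y_{im}^p$, which are central modulo $p$. The filtration of $\cN$ is finite, so up to renumbering it is effective. Let $E$ be the transversal crystal defined by $\cN$. The iterated boundary of $1\in\cO_X/p$ is a section $\gamma$ of $\mathcal H^r(\Fil^0K(\cN))$. We show that its image in $\mathcal H^r(\Fil^{1-c}K'(\cN))$ is not zero. This map factors through $\mathcal H^r(\Fil^{1-c}K(\cN))$, so the assertion will follow.

The map $B\otimes_{\F_p}\cO_X/p\to\mathcal F_0$, $b\otimes f\mapsto b\cdot(f\otimes1)$, is $B$-linear. It is a filtered isomorphism because $\gr\cD$ is commutative. Thus $K'(\mathcal F_0)=\Hom_B(\Theta'_\bullet,B)\otimes\cO_X/p$, and the other $\mathcal F_s$ are sums of shifted copies of $\mathcal F_0$. Since $B$ is self-injective, all the $\Fil^kK'(\mathcal F_s)$ are acyclic in positive degrees. Since its socle has weight $c$, we also have $\mathcal H^0(\Fil^{1-c}K'(\mathcal F_0))=0$. So the iterated boundary
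$$
\mathcal H^0(\Fil^{1-c}K'(\cO_X/p))\to\mathcal H^r(\Fil^{1-c}K'(\cN))
$$
is injective. It sends $1$ to the image of $\gamma$, which is therefore not zero.

\section{Filtered Frobenius descent}

From now on, $S$ has characteristic $p$ and $\mathfrak a=\mathfrak b=0$. After rescaling the $\xi_{ij}$ and $\eta_{ij}$ by units, we may take $y_{ij}=\partial_i^{[p^j]}$.

\subsection{Notations}
Let $X^{(j)}$ be the $j$-th Frobenius twist of $X$ over $S$, let $X'=X^{(m)}$, and let $F:X\to X'$ be the relative Frobenius. We identify the underlying spaces of these schemes. Write $P'(s)$, $\cP'(s)$ and $\cI'(s)$ for the objects of level $0$ attached to $X'$. Then $F$ induces maps $P(s)\to P'(s)$, given on charts by $\sigma'^{[J]}\mapsto\sigma^{\{qJ\}}$.

Let $E'$ be a filtered crystal of level $0$ on $X'$, with value $\cE'$ on $X'$. Pulling back its stratification gives a filtered crystal $E$ of level $m$ with
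$$
E_X=F^*\cE',\qquad\Fil^kE_X=F^*\Fil^{\lceil k/q\rceil}\cE'.
$$
On the sections of $\cE'$, the $y_{ij}$ with $j<m$ act by zero and $y_{im}$ acts as $\partial'_i$. The natural map $\phi:E'_{P'(\bullet)}\to E_{P(\bullet)}$ sends $\Fil^a$ into $\Fil^{aq}$. Theorem \ref{main} and its proof are also valid in level $0$, where $K$ is the usual de Rham complex. So we get canonical maps
$$
\phi_k:\Fil^{\lceil k/q\rceil}(\cE'\otimes\Omega^\bullet_{X'/S})\to Ru_*\Fil^kE .
$$
Finally, let $V$ be the $B$-module $\bigoplus_{J_1,\ldots,J_n<q}\F_pt^J$, and let $U=K'(V)$, filtered by the weights of the monomials in $\xi$ and $\eta$.

\subsection{Lemma}\label{split}
\emph{On a chart, identifying $dt'_i$ with $\xi_{im}$, we have
$$
K(E_X)=(\cE'\otimes\Omega^\bullet_{X'/S})\otimes_{\F_p}U,
$$
and $\phi$ corresponds to the inclusion $\F_p\subset U$. Moreover, $U=\F_p\oplus U'$ as a filtered complex, where $U'$ is contracted by a homotopy that lowers weights by at most $q-q/p$.}

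\Proof We have $E_X=\cE'\otimes_{\F_p}V$. By the Leibniz rule, $B$ acts on the second factor and $y_{im}$ on the first. This gives the formula. The maps $E'_{P'(s+1)}\to E_{P(s+1)}$ likewise have image killed by the $y_{ij}$ with $j<m$, and they intertwine $\partial'_i$ and $y_{im}$. Hence $dt_i'\mapsto\xi_{im}$ defines a morphism from diagram (\ref{zigzag}) for $E'$ to the same diagram for $E$. This identifies $\phi$.

Write exponents in base $p$. By Lucas' theorem, $V=\bigotimes_{i,\,j<m}V_{ij}$, where $V_{ij}$ is the space of polynomials of degree less than $p$ in $x=t_i^{p^j}$, and $y_{ij}$ acts on this factor alone, as $d/dx$. So $U$ is the tensor product of the complexes
$$
V_{ij}\xrightarrow{\,d/dx\,}V_{ij}\xi\xrightarrow{(d/dx)^{p-1}}V_{ij}\eta\xrightarrow{\,d/dx\,}V_{ij}\xi\eta\to\cdots,
$$
with $\xi=\xi_{ij}$ and $\eta=\eta_{i,j+1}$. Each of them is the direct sum of $\F_p$ and of the acyclic two-term complexes
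$$
x^a\eta^s\mapsto ax^{a-1}\xi\eta^s\quad(0<a<p),\qquad x^{p-1}\xi\eta^s\mapsto-\eta^{s+1}.
$$
In these, the weights differ by $p^j$ and $(p-1)p^j$ respectively, hence by at most $q-q/p$. When we expand the tensor product, every summand other than $\F_p$ has such a factor, and we use that factor to contract it.

\subsection{Theorem}\label{descent}
\emph{The maps $\phi_k$ are locally split injections in the derived category. If $Q_k$ denotes the cone of $\phi_k$, the maps $Q_{k+c}\to Q_k$ are locally zero for $c=q-q/p$. No smaller $c$ has this property, even for constant coefficients.}

\Proof On a chart, $Q_k=\Fil^k(\cE'\otimes\Omega^\bullet_{X'/S}\otimes U')$, so the first two assertions follow from lemma \ref{split}. For constant coefficients, the summand $x^{p-1}\xi_{1,m-1}\mapsto-\eta_{1m}$ shows that $\eta_{1m}$ has a non-zero class in $\mathcal H^2(Q_k)$ for $q/p<k\leq q$. Thus $Q_q\to Q_{q/p+1}$ is not locally zero.

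\bigskip

In particular, we recover the identification of $H^i((X/S)^{(m)}_\cris,\cO_{X/S})$ with $H^i=H^i(X',\Omega^\bullet_{X'/S})$. This group now has two filtrations. One is the classical Hodge filtration $\Fil^a_H$. The other, which we denote by $\Fil^k_m$, is given by the images of the cohomology of the $\cI_{X/S}^{\{k\}}$.

\subsection{Proposition}\label{H1}
\emph{Let $1\leq k\leq q$ and let $j$ be the least integer with $p^j\geq k$. Then $\Fil^k_mH^1$ is the kernel of
$$
H^1\to H^1(X',\cO_{X'})\to H^1(X^{(j)},\cO_{X^{(j)}}).
$$}

\Proof Put $C=\cP(\bullet)/\cI(\bullet)^{\{k\}}$, so that $\Fil_m^kH^1$ is the kernel of $H^1\to H^1(X,C)$. The sheaf $\mathcal H^0(C)$ consists of the functions killed by the $y_{il}$ with $p^l<k$, so it is $\cO_{X^{(j)}}$. Since $k\leq q$, the map $\cP'(\bullet)\to C$ factors through $\cP'(\bullet)/\cI'(\bullet)\simeq\cO_{X'}$, and hence through $\mathcal H^0(C)$ in the derived category. It remains to note that $H^1(X,\mathcal H^0(C))\to H^1(X,C)$ is injective.

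\subsection{Theorem}\label{global}
\emph{Let $0\leq a\leq i$, and let $\mu$ be as in \ref{numbers}. Then $\Fil^a_HH^i\subset\Fil^{aq}_mH^i$, and
$$
\Fil^k_mH^i\subset\Fil^{a+1}_HH^i\qquad\mbox{for }k>aq+\mu(i-a).
$$
For all $p,m,i$ and $a$, there is a smooth projective variety over $\F_p$ for which the latter inclusion fails when $k=aq+\mu(i-a)$.}

\Proof The first inclusion is given by $\phi_{aq}$. For the second, let $G^a\cP(s)$ be the ideal generated by the image of $\cI'(s)^{[a]}$. Give $\sigma^{\{J\}}$ the \emph{height} $\sum_l\lfloor J_l/q\rfloor$. On a chart, $G^a$ is then spanned by the monomials of height at least $a$. Give height $1$ to $y_{lm}$, $e_{lm}$ and $\xi_{lm}$, and height $0$ to all the other generators. Then $A/p$ and $\Theta_\bullet/p$ are bigraded by weight and height. So, modulo $p$, the homotopy of proposition \ref{formal} can be chosen bigraded.

It follows that, on a chart, diagram (\ref{zigzag}) for $\cT_\bullet$ and $\cO_{X/S}$ carries a second filtration $G$, and that both homotopies in the proof of theorem \ref{main} respect both filtrations. They therefore pass to the quotient by $G^{a+1}$. Hence $C=\cP(\bullet)/G^{a+1}$ is locally filtered quasi-isomorphic to $\Omega^{\leq a}_{X'/S}\otimes U$, compatibly with $\phi$.

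This has two consequences. First, by lemma \ref{split}, the global map
$$
\Omega^{\leq a}_{X'/S}\simeq\cP'(\bullet)/\cI'(\bullet)^{[a+1]}\to C
$$
is a quasi-isomorphism, so the kernel of $H^i\to H^i(X,C)$ is $\Fil_H^{a+1}H^i$. Second, in degrees at most $i$, the weights of $\Omega^{\leq a}_{X'/S}\otimes U$ are bounded by
$$
\max_{b\leq a}\,(bq+\mu(i-b))=aq+\mu(i-a).
$$
For larger $k$ we get $H^i(X,\Fil^kC)=0$, so $\Fil^k_mH^i$ maps to zero in $H^i(X,C)$. This proves the inclusion.

\bigskip

For optimality we take $S={\rm Spec}\,\F_p$ and construct three classes. On a supersingular elliptic curve, choose $\alpha\neq0$ in $\Fil^1_HH^1$, and $\beta\in H^1$ outside $\Fil^1_H$. Then $\alpha\in\Fil_m^q$, and $\beta\in\Fil_m^{q/p}$ by proposition \ref{H1}.

The third class is some $\gamma\in\Fil^q_mH^2$ outside $\Fil^1_H$. By theorem 1.2 of \cite{ABM}, there is a smooth projective surface $Z$ with a map to the classifying stack of the group scheme $\alpha_{p^2}$ such that pull-back is injective on $H^2(-,\cO)$. Let $x$ be the coordinate of $\alpha_{p^2}$, and let $g\in H^1(Z,\cO_Z)$ come from the $1$-cocycle $x^p$. The class $g$ is in the image of Frobenius. Since $f\mapsto f^p$ is a morphism of complexes $\cO_Z\to\Omega_Z^\bullet$, it lifts to some $h\in H^1$. The class $g$ is also killed by Frobenius, so $h\in\Fil_m^{q/p}$ by proposition \ref{H1}.

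Let $\delta$ be Serre's Bockstein operator \cite{Se}, the boundary map of the Witt vector sequence $0\to\mathcal R\to\mathbf W_2(\mathcal R)\to\mathcal R\to0$. We use it for $\mathcal R=\cP(\bullet)$, $\cP'(\bullet)$ and $\cO_{Z'}$. It commutes with the ring homomorphisms between them. Put $\gamma=\delta h$. As $(\cI^{\{q/p\}})^p\subset\cI^{\{q\}}$, the Witt vectors in $\cI^{\{q/p\}}\times\cI^{\{q\}}$ form a subgroup, which is an extension of $\cI^{\{q/p\}}$ by $\cI^{\{q\}}$. Hence $\gamma\in\Fil^q_m$.

The image of $\gamma$ in $H^2(Z,\cO_Z)$ is $\delta g$. Up to sign, it comes from the $2$-cocycle
$$
\sum_{0<l<p}\frac1p\binom pl\,x^{pl}\otimes x^{p(p-l)}
$$
of $\alpha_{p^2}$. This cocycle is non-zero and homogeneous of degree $p^2$, whereas all $1$-cochains have degree less than $p^2$. So it is not a coboundary, and $\gamma\notin\Fil^1_H$.

Now take the external product of $a$ copies of $\alpha$, of $\lfloor(i-a)/2\rfloor$ copies of $\gamma$, and of one copy of $\beta$ if $i-a$ is odd (if $i=0$, take the class $1$). The map $\phi$ and the $m$-PD-filtration are multiplicative, so this product lies in $\Fil_m^{aq+\mu(i-a)}H^i$. Over a field, the K\"unneth isomorphism identifies the Hodge filtration with the tensor product filtration, so the product does not lie in $\Fil_H^{a+1}$.

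\section{Abelian schemes}

For an abelian scheme $f:Y\to S$, corollary 4.13 of \cite{LSQ} gives an exact sequence
$$
0\to\omega^{(m)}_{Y,0}\to\mathcal H^1_{dRm}(Y/S)\to R^1f_*\cO_Y .
$$
The middle term is the crystalline cohomology of level $m$, and the last map is induced by $\cO_{Y/S}\to\cO_Y$. Remark 4.14 there states that this map is surjective for smooth $S$, and expresses the hope that it always is.

\subsection{Proposition}
\emph{The map $\mathcal H^1_{dRm}(Y/S)\to R^1f_*\cO_Y$ is surjective if and only if all the fibres of $Y$ are ordinary.}

\Proof By the case $k=1$ of the proof of proposition \ref{H1}, this map is the composite
$$
\mathcal H^1_{dR}(Y'/S)\to R^1f'_*\cO_{Y'}\xrightarrow{F^*}R^1f_*\cO_Y .
$$
The first arrow is surjective (\cite{BBM}, section 2.5). The second is the $m$-th iterate of the Hasse--Witt map. It is a map between vector bundles of the same rank, and is bijective exactly on the ordinary fibres.

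\bigskip

The introduction of \cite{LSQ} also proposes to show that Dieudonn\'e crystals of higher level are transversal. For an abelian scheme $f:Y\to X$, we understand by this the crystal $\mathbf D=R^1f_{\cris*}\cO_{Y/S}$, filtered by the images of the $R^1f_{\cris*}\cI_{Y/S}^{\{k\}}$.

\subsection{Proposition}
\emph{Let $S$ be the spectrum of an algebraically closed field and $X$ a smooth connected affine curve. Let $Y\to X$ be a generically ordinary elliptic curve with a supersingular fibre at $x$, for example the Legendre family if $p$ is odd. Then $\mathbf D$ is not transversal.}

\Proof Define a thickening $T$ of $X$ by $\cO_T=\cO_X\oplus\epsilon k(x)$ with $\epsilon^2=0$, the $m$-PD-structure being given by the zero PD-ideal. The filtered module $\mathbf D_T$ is given by the cohomology of level $m$ of $Y/T$ (\cite{LSQ}, 5.8). As in lemma \ref{cech}, we compute it with the envelopes of $Y$ in the powers of its smooth lifting $Y\times_XT$.

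Let $C$ and $C_x$ be the complexes $\cP(\bullet)$ of $Y/X$ and of the fibre $Y_x$. The envelopes give the complex $C\oplus\epsilon C_x$. Since $(\epsilon a)^{\{l\}}=0$ for $l\geq2$, its filtration is $\Fil^kC\oplus\epsilon\Fil^{k-1}C_x$. Hence
$$
\Fil^k\mathbf D_T=\Fil^k_mH\oplus\epsilon\Fil^{k-1}_mH_x,
$$
where $H=\mathcal H^1_{dR}(Y'/X)$, and $H_x=H\otimes k(x)$ carries the filtration defined by $Y_x$.

By proposition \ref{H1}, we have $\Fil^1_mH_x=H_x$. On the other hand, $\Fil^1_mH$ is the Hodge line bundle, because the Hasse--Witt map is injective on $X$. Therefore $\cI_T\mathbf D_T\cap\Fil^2\mathbf D_T=\epsilon H_x$ has dimension $2$, while $\cI_T\Fil^1\mathbf D_T+\cI_T^{\{2\}}\mathbf D_T$ has dimension $1$. Transversality (\cite{LSQ}, 1.4) would require these two modules to be equal.

\end{document}
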